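# The Complexity of Discounted Graph Search on Caterpillars and Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the traveling repairperson problem on a line with processing times is strongly NP-hard. This answers a question left open by Tsitsiklis in 1992 and settles the complexity of the minimum latency problem on caterpillars. The hardness extends to the discounted graph search problem of Griesbach, Hommelsheim, and Klimm, for every rational discount factor $\alpha\in(0,1]$ and every norm parameter $p\ge1$.

We then determine the minor-closed graph classes on which total weighted $\alpha$-latency can be minimized exactly. For every rational $\alpha\in(0,1]$, the problem is solvable in polynomial time if the class omits some comb, some subdivided star, and some complete bipartite graph $K_{2,r}$. On every other minor-closed class it is NP-hard.

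## 1 Introduction

Pathwise search, also called the minimum latency or traveling repairperson problem, asks for a walk through a network that minimizes the sum of the times at which the vertices are first reached. Dynamic programming solves it on paths [1], while it is NP-hard on trees [14]. In this paper, we locate the boundary between these two behaviors.

We use the *discounted graph search problem* of Griesbach, Hommelsheim, and Klimm [10]. A searcher starts at the root of a graph with edge costs $c_e$. It pays $c_e$ when it first uses edge $e$, and $\alpha c_e$ for each later use. The *$\alpha$-latency* of a vertex is the amount paid until its first visit, and the objective is the $p$-norm of these latencies. For $p=1$, the value $\alpha=1$ gives pathwise search and $\alpha=0$ gives expanding search. In the *weighted problem*, vertices have non-negative weights and the objective is the weighted sum of the $\alpha$-latencies.

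The simplest step beyond a path is to let each repair take time. In the *line problem*, jobs with processing times lie on a line, and a server of unit speed minimizes the sum of their completion times. A processing time can be modeled by a pendant edge. The problem therefore corresponds to pathwise search on a *caterpillar*, a path with leaves attached. Tsitsiklis [18] left its complexity open in his classification of routing problems on the line. It remained open after Sitters [14] settled general trees and, to our knowledge, has not been resolved since.

### 1.1 Our Results

Our first result answers this question.

**Theorem 1.** *The line problem is strongly NP-hard, even if all jobs have unit weight and the server starts at an end of the line.*

The proof lets heavy jobs force the server into a zigzag. The heavy jobs come in tied pairs, one on each side of the origin, and the order of a pair stores one bit. A light job that only two relevant turns of the zigzag reach tests the bits stored at those turns. Tests on the same side must not cross, so the two sides of the line act as the two pages of a book embedding. This suffices to encode vertex cover.

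The result carries over to all positive discount factors and all norms $p$.

**Theorem 2.** *For every fixed rational $\alpha\in(0,1]$ and every fixed $p\ge1$, the discounted graph search problem is strongly NP-hard on caterpillars of maximum degree three with positive edge costs.*

In particular, pathwise search on caterpillars has no fully polynomial-time approximation scheme unless $\mathsf P=\mathsf{NP}$. It does have a polynomial-time approximation scheme [15].

We then identify all obstructions to exact algorithms for the weighted problem. The *comb* of order $r$ is a path on $r$ vertices with one new leaf attached to each. The *subdivided star* of order $r$ consists of $r$ two-edge paths with a common end.

**Theorem 3.** *Fix a rational $\alpha\in(0,1]$ and a minor-closed graph class $\mathcal G$. If $\mathcal G$ omits some comb, some subdivided star, and some $K_{2,r}$, then the weighted problem on $\mathcal G$ is solvable in polynomial time. Otherwise, it is NP-hard on $\mathcal G$.*

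The tractable graphs arise from a graph of bounded size by subdividing edges and attaching arbitrarily many leaves to the original vertices. The boundary does not depend on $\alpha$, although $K_{2,r}$ needs different reductions for $\alpha<1$ and $\alpha=1$.

### 1.2 Related Work

Exact polynomial-time algorithms for pathwise search are known for paths [1], trees with unit edge costs [4, 12], trees of diameter three [4], and trees with a bounded number of leaves [11]. The algorithm in Theorem 3 combines the ideas behind these dynamic programs with an exchange argument that Monma and Potts [13] used for scheduling with setup times. Expanding search is solvable in polynomial time on all trees [2], so Theorem 3 does not extend to $\alpha=0$.

The closest earlier result is the hardness proof of Sitters [14] for general trees. Our lemma on subdivided stars is a variant of that result. We include a short proof because the classification needs this particular family. Encoding Partition by a quadratic term in the weighted completion time is a standard device; see Bruno, Coffman, and Sethi [5]. The main new constructions are those for the line and for $K_{2,r}$.

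On the approximation side, Chaudhuri et al. [6] gave a $3.59$-approximation for pathwise search in general graphs, and Griesbach et al. [10] obtained constant factors for all $\alpha$ and $p$. Sitters [15] gave approximation schemes for trees and the Euclidean plane, which Farhadi, Toriello, and Tetali [7] extended to $p$-norms. Skachkov and Dorn [16] recently gave an efficient scheme for Euclidean instances of fixed dimension and ruled out a fully polynomial one from dimension two on.

## 2 Preliminaries

Let $G=(V,E)$ be a connected simple graph with $N$ vertices, root $s$, rational costs $c_e\ge0$, and rational weights $w_v\ge0$. The *$\alpha$-cost* of a walk charges $(1+(j-1)\alpha)c_e$ for an edge traversed $j\ge1$ times. We write $C_v$ for the $\alpha$-latency of $v$. Hardness statements refer to computing an optimal solution.

The $\alpha$-cost is monotone in the numbers of traversals. Hence, deleting a closed subwalk that discovers no vertex increases no latency. It thus suffices to consider *direct* walks, which repeat no vertex between two consecutive discoveries. A direct walk has at most $N^2$ steps, and its latencies are at most $Nc(E)$.

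In the line problem, job $j$ has a position $x_j$, a processing time $q_j$, and a weight $w_j$. A *schedule* is an order of the jobs. The server travels straight from each job to the next and may pass a job without serving it. The objective is the weighted sum of completion times.

For any order of items with lengths $q_j$ and weights $w_j$, we have

$$
\sum_{i\text{ before }j}q_iw_j=\sum_{\{i,j\}}\min\{q_iw_j,\,q_jw_i\}+I,
\qquad I:=\sum_{i\text{ before }j}(q_iw_j-q_jw_i)^+ . \tag{1}
$$

Only the *inversion cost* $I$ depends on the order. This is the identity behind Smith's rule [17].

The next proposition removes small integer weights. Its proof is deferred to Appendix A.

**Proposition 4.** *In a line instance with positive integer weights, replace each job $j$ by $w_j$ unit-weight jobs with position $x_j$ and processing time $q_j/w_j$. Then the optimal value decreases by exactly $\sum_jq_j(w_j-1)/2$.*

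## 3 Hardness on Caterpillars

We construct a line instance with polynomially bounded weights in Section 3.1. We analyze its heavy jobs in Section 3.2 and its light jobs in Section 3.3, which proves Theorem 1. Section 3.4 derives Theorem 2.

### 3.1 Anchors and Probes

Vertex cover is NP-complete on planar graphs of maximum degree three [8]. Every planar graph of maximum degree at most four has a two-page book embedding, and one can be found in polynomial time [3].

We may therefore start from a graph $H$ with vertices $1,\dots,n$ and $m\le3n/2$ edges, in which each edge $e$ has a *side* $\sigma_e\in\{-,+\}$. No two edges $uv$ and $u'v'$ of the same side satisfy $u<u'<v<v'$. The question is whether $H$ has a vertex cover of size at most $\kappa\le n$. Set

$$
K=6n+5,\qquad D=K^3,\qquad X=K^4,\qquad W=K^8 .
$$

Note that $K\ge11$ and $m\le K/4$.

**Levels and Wires.** The *levels* are the integers $6,\dots,K$. Level $6u$ is a *separator*, and levels $6u+1,\dots,6u+5$ form the *block* of vertex $u$. An edge $e=uv$ with $u<v$ has the *wire*

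$$
(a_e,b_e)=\begin{cases}(6u+4,\;6v+1)&\text{if }\sigma_e=-,\\ (6u+5,\;6v+2)&\text{if }\sigma_e=+.\end{cases}
$$

Its *span* is $b_e-a_e\ge3$. Two wires of the same side never satisfy $a_e<a_f<b_e<b_f$, because the corresponding edges would cross.

Let $h_k^\sigma$ be the largest span of a wire of side $\sigma$ with an end at level $k$, or $0$ if there is none. Put $d_k^\sigma=0$ if $k$ is a separator, and $d_k^\sigma=D(1+h_k^\sigma)$ otherwise. Then $d_k^\sigma\le X$.

**Construction of the Line Instance.** The server starts at $-X$. There are two kinds of jobs.

1. For each level $k$ and side $\sigma$, the *anchor* $k^\sigma$ has position $\sigma d_k^\sigma$, weight $W$, and processing time $Wk-2d_k^\sigma$. For every vertex $u$, we add $1$ to the processing time of anchor $(6u+3)^-$.
2. For each edge $e$, the *probe* $e$ has position $x_e=\sigma_eD(1+b_e-a_e)$, weight $1$, and processing time $q_e=(a_e+b_e)/2$.

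All positions are multiples of $D$ in $[-X,X]$. An anchor *reaches* probe $e$ if it lies on side $\sigma_e$ at distance at least $|x_e|$ from the origin.

**Lemma 5.** *Among the anchors of levels $a_e,\dots,b_e$, exactly $a_e^{\sigma_e}$ and $b_e^{\sigma_e}$ reach probe $e$.*

*Proof.* These two anchors reach $e$ by the definition of $h_k^\sigma$. Let $a_e<k<b_e$. A wire of side $\sigma_e$ with an end at $k$ does not cross the wire of $e$. It is therefore contained in $[a_e,b_e]$ and has smaller span. Thus $d_k^{\sigma_e}<|x_e|$. ∎

### 3.2 The Order of the Anchors

For an order $\pi$ of the anchors, let $A(\pi)$ be its objective value in the instance without probes. Call $\pi$ *sorted* if the levels appear in non-decreasing order. A sorted order is *regular* if, within each block, the side served first alternates from level to level.

A block has two regular patterns. We say that $u$ is *selected* if its block follows the pattern below. Otherwise, it follows the mirror image.

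| level | $6u+1$ | $6u+2$ | $6u+3$ | $6u+4$ | $6u+5$ |
|---|---|---|---|---|---|
| order of sides | $-,+$ | $+,-$ | $-,+$ | $+,-$ | $-,+$ |
| wires | side $-$ ends | side $+$ ends | none | side $-$ starts | side $+$ starts |

Regular orders correspond bijectively to the sets $S$ of selected vertices.

**Lemma 6.** *Let $A_0$ be the value of the regular order with $S=\emptyset$. The regular order with selected set $S$ has value $A_0+W|S|$. Every order that is not regular has value at least $A_0+K^3W$.*

*Proof.* First consider a sorted order. The server begins by traveling to the origin, where the anchors of level $6$ lie.

Suppose for the moment that it returns to the origin after every anchor. The round trip for $k^\sigma$, including processing, then takes time $Wk$, plus $1$ for the anchors $(6u+3)^-$. The anchor completes $d_k^\sigma$ time units before its round trip ends. The objective is therefore a constant, plus $W$ for each $u$ such that $(6u+3)^-$ precedes $(6u+3)^+$.

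The actual route differs only where two consecutive anchors lie on the same side. It then saves twice the smaller of their distances from the origin. Nothing is saved within a level or next to a separator. Between levels $k$ and $k+1$ of a block, there is a saving exactly if the side served first changes.

For each side, wires never end or start at two consecutive levels. Hence, the smaller distance is always $D$. The saving in the objective is $2DW$ times the number of anchors above level $k$, whichever side is involved. Regular orders collect all these savings, which proves the first statement. Every other sorted order misses one and has value at least $A_0+2DW$.

For an arbitrary order, (1) shows that $A(\pi)$ is a constant plus $I+T$, where $T\ge0$ is the weighted sum of the distances traveled before the anchors. There are at most $2K$ anchors. In a regular order, inversions occur only within levels, so

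$$
I+T\le KW(2X+1)+2K\cdot W\cdot 4KX\le 11K^6W .
$$

An unsorted order has $I\ge W(W-2X-1)$. Its value exceeds $A_0$ by at least $W(K^8-2K^4-1-11K^6)\ge K^3W$. ∎

### 3.3 Inserting the Probes

A probe is served in *gap $j$* if exactly $j$ anchors precede it. It causes a *detour* if some anchor follows it and its position lies outside the interval between the two anchors around its gap. For gap $0$, the starting point takes the role of the earlier anchor.

Split the objective of a schedule as $F=F_1+F_2+F_3$:

- $F_1$ is the weighted sum of the anchors' completion times when the probes' processing times are set to zero.
- $F_2$ sums, over all pairs of an anchor and a probe, the processing time of the earlier job times the weight of the later one.
- $F_3\ge0$ sums, over all probes, the travel time and the probe processing time spent until that probe completes.

Let $\pi$ be the induced order of the anchors. Without detours, $F_1=A(\pi)$. A detour has length at least $2D$ and delays an anchor, so in that case $F_1\ge A(\pi)+2DW$.

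Let $k_1\le k_2\le\cdots$ list the levels of the anchors, and define

$$
\varphi_e(j)=\sum_{i\le j}k_i+\sum_{i>j}q_e .
$$

The processing time of an anchor of level $k$ differs from $Wk$ by at most $2X$. Thus, if $\pi$ is sorted and each probe $e$ is in gap $j(e)$, then

$$
\Bigl|F_2-W\sum_e\varphi_e(j(e))\Bigr|\le m\cdot2K\cdot2X\le K^6 . \tag{2}
$$

Let $j_e$ be the gap directly after level $a_e$, and let $j'_e$ be the gap directly before level $b_e$.

**Lemma 7.** *Let $e=uv$ with $u<v$.*

1. *We have $\varphi_e(j_e)=\varphi_e(j'_e)$, and $\varphi_e(j)\ge\varphi_e(j_e)+1$ for all $j\notin[j_e,j'_e]$.*
2. *Let $\pi$ be regular and $j\in[j_e,j'_e]$. Serving $e$ in gap $j$ causes no detour if and only if either $j=j_e$ and $u$ is selected, or $j=j'_e$ and $v$ is selected.*

*Proof.* We have $\varphi_e(j)-\varphi_e(j-1)=k_j-q_e$. The levels strictly between $a_e$ and $b_e$ have mean $q_e$, so the increments between $j_e$ and $j'_e$ sum to zero. All earlier increments are at most $-3/2$, and all later ones are at least $3/2$. This proves the first statement.

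Each gap in $[j_e,j'_e]$ is adjacent to an anchor whose level lies strictly between $a_e$ and $b_e$. By Lemma 5, this anchor does not reach $e$. The probe therefore causes no detour exactly if the other adjacent anchor reaches it. Again by Lemma 5, this means that $j=j_e$ and side $\sigma_e$ is last on level $a_e$, or that $j=j'_e$ and side $\sigma_e$ is first on level $b_e$. By the table, these conditions on the sides say that $u$, respectively $v$, is selected. ∎

*Proof of Theorem 1.* Let $\varphi^*=\sum_e\varphi_e(j_e)$, so that $\varphi^*\le 2mK^2\le K^3/2$. Define

$$
\Theta=A_0+W\bigl(\varphi^*+\kappa+\tfrac12\bigr)<A_0+K^3W .
$$

We show that $H$ has a vertex cover of size at most $\kappa$ if and only if some schedule has value at most $\Theta$.

Let $S$ be such a cover, and use the regular order that selects $S$. By Lemma 7, each probe $e$ can be put into gap $j_e$ or $j'_e$ without a detour. Probes in the same gap are served in the order in which the server passes them. Then $F_1\le A_0+W\kappa$, and $F_2\le W\varphi^*+K^6$ by (2). The route has length at most $4KX$, so $F_3\le m(4KX+mK)\le2K^6$. Since $3K^6<W/2$, we obtain $F\le\Theta$.

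Conversely, suppose $F\le\Theta$. By Lemma 6, the anchor order is regular and there is no detour. Let $S$ be the selected set, and let $\mu$ be the number of edges with no end in $S$. By Lemma 7, every probe has $\varphi_e(j(e))\ge\varphi_e(j_e)$, with a surplus of at least $1$ for these $\mu$ edges. Hence

$$
\Theta\ge F\ge A_0+W\bigl(|S|+\varphi^*+\mu\bigr)-K^6 .
$$

By integrality, $|S|+\mu\le\kappa$. Adding one end of each uncovered edge to $S$ yields the required cover.

Finally, apply Proposition 4 and multiply all positions and processing times by $2W$. The result has polynomially many unit-weight jobs. Its data are polynomially bounded integers, and its processing times are positive. ∎

### 3.4 From the Line to Caterpillars

The idea is to force one initial sweep along the line. After this sweep, the discount only rescales distances.

*Proof of Theorem 2.* Take a unit-weight instance from Theorem 1, translated so that the server starts at $0$ and the $J$ jobs lie in $[0,L]$. Its optimal value $\mathrm{OPT}$ is at most $U:=J(JL+\sum_jq_j)$. Let $M=\lceil JL/\alpha\rceil+U+1$.

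The spine of the caterpillar starts with the root at position $L$. It continues with one vertex per job, in non-increasing order of position, and ends with $M$ extra vertices at position $0$. A spine edge costs the difference of its two positions divided by $\alpha$. The spine vertex of job $j$ carries a leaf at cost $q_j/(1+\alpha)$.

Consider $p=1$. Let $B$ be the sum of the distances from the root to the spine vertices. Their total latency is always at least $B$, with equality if the walk first sweeps the spine.

Suppose a walk reaches the first extra vertex before any job leaf. This happens at time at least $L/\alpha$, and all spine edges of positive cost have then been used. From then on, moving along the spine costs the distance on the line, and a round trip to leaf $j$ costs $q_j$. The leaf is reached $\alpha q_j/(1+\alpha)$ before this round trip ends. The best such walk therefore has value

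$$
B+\frac{JL}{\alpha}+\mathrm{OPT}-\frac{\alpha}{1+\alpha}\sum_jq_j<B+M .
$$

Any other walk delays all $M$ extra vertices by at least $1$ and has value at least $B+M$. An optimal walk thus yields an optimal schedule.

Scale the costs to integers by a factor depending only on $\alpha$. All latencies are now multiples of $1/Q$, where $Q$ is the denominator of $\alpha$. Multiply the costs by $2QN^3$ and raise every zero cost to $1$. The last step changes the value of a direct walk by at most $N^3$. Every optimal direct walk for the new costs is therefore optimal for the old ones. This proves the case $p=1$.

For $p>1$, extend the spine by a new root, joined to the old root at cost $\Lambda\ge U':=Nc(E)$. A direct walk uses this edge once. By Taylor's theorem, there is a constant $\beta_p$ such that

$$
\sum_{v\in V}(\Lambda+C_v)^p=N\Lambda^p+p\Lambda^{p-1}\Bigl(\sum_{v\in V}C_v+\rho\Bigr),\qquad 0\le\rho\le\frac{\beta_pNU'^2}{\Lambda},
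$$

where $C_v$ is measured from the old root. A polynomially bounded $\Lambda$ makes $\rho<1/Q$. Every direct walk that minimizes the $p$-norm then also minimizes $\sum_vC_v$. ∎

## 4 The Classification of Minor-Closed Classes

We now prove Theorem 3. Section 4.1 gives the algorithm. Every caterpillar is a minor of a comb, so Theorem 2 handles the classes that contain all combs. Section 4.2 treats subdivided stars, as well as $K_{2,r}$ for $\alpha<1$. Section 4.3 treats $K_{2,r}$ for $\alpha=1$.

### 4.1 The Dynamic Program

The excluded minors restrict the graph as follows; the proof is in Appendix B.

**Lemma 8.** *Let $G$ be connected, and suppose that none of $K_{2,r}$, the comb of order $r$, and the subdivided star of order $r$ is a minor of $G$. Then each vertex has fewer than $2r^2$ neighbors of degree at least two, and at most $(2r^2)^{3r}$ vertices have degree at least three.*

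Let $Z$ consist of the root and all vertices of degree at least three. A *pendant* is a vertex of degree one, other than the root, whose neighbor lies in $Z$. Pendants of weight zero can be left to the end, so we ignore them. For any other pendant $v$, let $q_v$ be $1+\alpha$ times the cost of its edge. For each $z\in Z$, fix a list of its pendants in non-decreasing order of $q_v/w_v$.

**Lemma 9.** *Some optimal walk visits the pendants of each $z\in Z$ in list order.*

*Proof.* We may assume that each pendant is served by a single round trip. Among such optimal walks, choose one with the fewest pairs that violate the lists.

If there is such a pair, then some $z$ has pendants $u$ and $v$ that are visited consecutively among its pendants, with $u$ first, although $v$ is listed first. Between their round trips lies a closed walk from $z$. Let $T$ be its duration and $Y$ the weight it discovers. Moving the two round trips affects neither quantity.

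Moving $u$ directly after $v$, or $v$ directly before $u$, changes the objective by

$$
\Delta_1=w_u(T+q_v)-q_u(Y+w_v)\quad\text{or}\quad\Delta_2=q_v(Y+w_u)-w_v(T+q_u),
$$

respectively. We have

$$
w_v\Delta_1+w_u\Delta_2=(Y+w_u+w_v)(q_vw_u-q_uw_v)\le0 .
$$

So one of the moves preserves optimality. It removes one violating pair and creates none, a contradiction. ∎

**Lemma 10.** *For fixed $r$, the weighted problem on the graphs of Lemma 8 is solvable in polynomial time.*

*Proof.* The edges not incident to pendants split into *threads*. A thread starts in $Z$, passes through vertices of degree two outside $Z$, and ends in $Z$ or at a vertex of degree one. By Lemma 8, both $|Z|$ and the number of threads are bounded in terms of $r$.

The edges used by a prefix of a walk form a connected subgraph containing the root. They meet each thread in an initial and a final segment. By Lemma 9, we may also assume that they cover an initial segment of each pendant list. There are $N^{O_r(1)}$ such edge sets.

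A *state* is such an edge set together with the current vertex. The state determines the $\alpha$-cost of the next step and the weight not yet discovered. Give each transition between states the product of these two numbers as its length. A shortest path from $(\emptyset,s)$ to a state with no undiscovered weight yields an optimal walk. The remaining vertices of weight zero are appended arbitrarily. ∎

### 4.2 Reductions via Marked Walks

Fix a vertex $t$. A *marked walk* is a walk from $s$ that visits all vertices, together with one chosen visit to $t$, called the mark. Let $\tau$ be the $\alpha$-cost up to the mark, and let $R$ be the set of vertices discovered after it. Given rational *fees* $f_v$ of either sign, with $f_v=0$ whenever $w_v=0$, define

$$
\Phi=\tau+(1+\alpha)w(R),\qquad \Psi=\sum_vw_vC_v+f(R).
$$

A marked walk is *tight* if it minimizes $\Phi$. A single heavy leaf at the end of a long edge enforces tightness; the proof is in Appendix B.

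**Lemma 11.** *Minimizing $\Psi$ over the tight marked walks reduces in polynomial time to the weighted problem on $G$ with one new leaf attached to $t$.*

We reduce from Partition [9]: given positive integers $a_1,\dots,a_n$ with sum $S$, decide whether some of them sum to $S/2$. Our graphs have vertices $v_1,\dots,v_n$ with two properties. First, the sets $R$ of tight marked walks are exactly the sets $\{v_i:y_i=1\}$ with $y\in\{0,1\}^n$. Second, the least weighted latency of a tight marked walk with a given $y$ is

$$
\lambda\sum_{i<j}a_ia_jy_iy_j+\sum_i\ell_iy_i+\text{const}, \tag{3}
$$

with efficiently computable $\ell_i$ and $\lambda>0$.

Set $f_{v_i}=\lambda a_i(a_i-S)/2-\ell_i$, and set all other fees to zero. The least value of $\Psi$ for a given $y$ becomes

$$
\frac\lambda2\Bigl(\sum_ia_iy_i-\frac S2\Bigr)^2+\text{const}.
$$

By Lemma 11, the two properties therefore imply NP-hardness.

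**Lemma 12.** *For $\alpha\in(0,1]$, the weighted problem is NP-hard on minors of subdivided stars.*

*Proof.* Let $s=t$ be the center. Branch $i$ is a path $s,u_i,v_i$ whose two edges cost $a_i$ each. The weights are $w_{u_i}=2a_i$ and $w_{v_i}=a_i$.

If branch $i$ is not entered before the mark, it contributes $3(1+\alpha)a_i$ to $\Phi$. A single round trip to $u_i$ or to $v_i$ gives a contribution of $2(1+\alpha)a_i$. Additional traversals cost strictly more, since $\alpha>0$. A tight walk thus has two options for each branch.

- If $y_i=0$, it makes one trip before the mark, of duration $2(1+\alpha)a_i$ and weight $3a_i$.
- If $y_i=1$, it makes one trip before the mark, of duration $(1+\alpha)a_i$ and weight $2a_i$. After the mark it needs a second trip, of duration $(1+3\alpha)a_i$ and weight $a_i$.

The weighted latency consists of terms that depend on a single branch and, for every two trips into different branches, the duration of the earlier trip times the weight of the later one. By (1), the short trips come first before the mark, and the order among trips of the same kind is irrelevant.

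Branches $i$ and $j$ then contribute $a_ia_j$ times

$$
6(1+\alpha),\qquad5(1+\alpha),\qquad4(1+\alpha)+(1+3\alpha)
$$

for $y_i+y_j=0,1,2$, respectively. This is (3) with $\lambda=1+3\alpha$. With the new leaf, the graph is a minor of the subdivided star of order $n+1$. ∎

**Lemma 13.** *For $\alpha\in(0,1)$, the weighted problem is NP-hard on subgraphs of the graphs $K_{2,r}$.*

*Proof.* Let $d=(1-\alpha)/2$ and $\theta=\alpha d/(2S^2)$. The hubs $s$ and $t$ have weight zero. A vertex $o$ of weight zero is joined to each hub at cost $d/2$. Vertex $v_i$ has weight $a_i$. It is joined to $s$ at cost $a_i$ and to $t$ at cost $(1+\theta)a_i$.

Vertex $v_i$ and its edges contribute at least $(1+\alpha)a_i$ to $\Phi$. Equality holds exactly if $v_i\in R$ or $v_i$ is served by one round trip from $s$. If both of its edges are used before the mark, the contribution is at least $2a_i\ge(1+\alpha)a_i+2d$. Passing once through $o$ costs only $d$. Hence, a tight walk serves the vertices with $y_i=0$ by round trips from $s$, passes through $o$, and places the mark.

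Now consider the rest of the walk. Each $v_i\in R$ costs at least $a_i$ to enter, and at least $(1+\alpha)a_i$ to enter and leave. The weighted latency of $R$ is therefore at least

$$
\beta=\tau\,w(R)+\sum_{v_i\in R}a_i^2+(1+\alpha)\sum_{i<j:\;v_i,v_j\in R}a_ia_j .
$$

Serving all of $R$ from $t$ costs at most $\beta+\theta S^2<\beta+\alpha d$.

Suppose instead that the walk returns to $s$ before it discovers the last vertex of $R$. Crossing through $o$ takes time $\alpha d$. Crossing through a vertex $v_i\notin R$ takes time at least $1$. Crossing through a vertex of $R$ takes at least $2d$ more than is counted in $\beta$. In every case the cost is at least $\beta+\alpha d$.

It is thus optimal to serve $R$ from $t$. The pair $i,j$ then contributes $(1+\alpha)(1+\theta y_iy_j)a_ia_j$, and all other terms are affine in $y$. This is (3) with $\lambda=(1+\alpha)\theta$. With the new leaf, the graph is a subgraph of $K_{2,n+2}$. ∎

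### 4.3 Two Hubs without a Discount

For $\alpha=1$, passing through a vertex is as cheap as turning around at it, so the previous argument fails. We instead force the walk to switch hubs many times, and let each switch carry exactly one light vertex.

**Lemma 14.** *For $\alpha=1$, the weighted problem is NP-hard on the graphs $K_{2,r}$.*

*Proof.* The hubs have weight zero. Every other vertex $v$ has a *length* $q_v\ge2$ and an *offset* $\delta_v\in[-1,1]$. Its edges to the first and second hub cost $q_v/2+\delta_v$ and $q_v/2-\delta_v$. The distance between two such vertices is

$$
\frac{q_u+q_v}{2}-|\delta_u+\delta_v|,
$$

because a path through both hubs costs at least $(q_u+q_v)/2$. We call $|\delta_u+\delta_v|$ the *saving* of this step.

The root is a non-hub vertex of length $4$ and offset $0$. A solution is an order of the other non-hub vertices. By (1), its value is

$$
\text{const}+I-\sum_vw_v\cdot(\text{total saving up to }v). \tag{4}
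$$

**Slots and Chords.** We reduce from the unweighted maximum cut problem [9]. Give each vertex $u$ of the input graph a run of $\deg(u)+2$ consecutive *slots*. Pair the first and last slot of the run into a *vertex chord*. Assign the inner slots to the incident edges, and pair the two slots of each edge into an *edge chord*. Number the slots $1,\dots,n$. Let $\sigma_k=1$ if $k$ is the earlier end of its chord, and $\sigma_k=-1$ otherwise.

**The Unperturbed Instance.** Let $\Lambda=40n^2$ and $\omega=1/(1000n^5)$. There are *anchors* $h=1,\dots,3n$ of weight $1$ and length $4/\omega+\Lambda h$. Anchors $3k-2$, $3k-1$, and $3k$ have offsets $\sigma_k$, $-\sigma_k$, and $0$. There are also $n$ *probes* of weight $\omega$, length $4$, and offset $0$.

We identify slot $k$ with the gap between anchors $3k-2$ and $3k-1$. An *assignment* is an order in which the anchors are sorted and each slot holds one probe.

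In (4), the inversions involving probes total at most $9n^3\Lambda\omega$, and the savings credited to probes total at most $8n^2\omega$. Together, these are less than $1/2$. The savings credited to anchors total at most $24n^2$, whereas an inversion of two anchors costs at least $\Lambda$.

If the anchors are sorted, the total saving from an anchor (or the root) $g$ to the next anchor $h$ is $|\delta_g|+|\delta_h|$. The only exception is an empty slot, where it is $0$ instead of $2$. Hence, every order that is not an assignment is worse than every assignment by at least $1$. All optimal orders remain assignments under sufficiently small perturbations.

**Perturbing the Probes.** Give probe $v$ weight $\omega+x_v$, length $4+y_v$, and offset $z_v/(\omega+x_v)$. In slot $k$, the savings before and after $v$ are $1+\sigma_k\delta_v$ and $1-\sigma_k\delta_v$. Their sum does not depend on $v$. The assignment that puts probe $v(k)$ into slot $k$ therefore has value

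$$
\text{const}+\sum_k\bigl(t_kx_{v(k)}+\nu_ky_{v(k)}-\sigma_kz_{v(k)}\bigr)+\sum_{i<k}y_{v(i)}x_{v(k)} . \tag{5}
$$

Here $t_k$ is the unperturbed latency of the probe in slot $k$, and $\nu_k$ is the unperturbed weight after that slot:

$$
t_k=2+\sum_{h=1}^{3k-2}\Bigl(\frac4\omega+\Lambda h\Bigr),\qquad \nu_k=(3+\omega)(n-k)+2 .
$$

These are polynomials in $k$ of degree exactly two and one.

For a chord $g=(k,l)$ with $k<l$, we can thus choose $\bar x_g$ and $\bar y_g$ such that $t_j\bar x_g+\nu_j\bar y_g$ equals $(j-k)^2/(l-k)$ up to a constant. Put $\bar z_g=(k+l)/2$. Dedicate two probes to $g$, both with $(x,y,z)=\varepsilon(\bar x_g,\bar y_g,\bar z_g)$.

Each slot is used exactly once. Subtracting $2j\varepsilon$ from the cost of each slot $j$ with $\sigma_j=-1$ therefore changes (5) only by a constant. Note also that

$$
\frac{(j-k)^2}{l-k}-2j=\frac{(j-l)^2}{l-k}-(k+l).
$$

Up to a constant depending on $g$, the linear cost of a probe of $g$ in slot $j$ becomes

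$$
\varepsilon\,\frac{(j-k)^2}{l-k}\quad\text{if }\sigma_j=1,\qquad\qquad \varepsilon\,\frac{(j-l)^2}{l-k}\quad\text{if }\sigma_j=-1 .
$$

This is zero at the two ends of $g$ and at least $\varepsilon/n$ elsewhere. The last sum in (5) is of order $\varepsilon^2$. Call an assignment *proper* if the probes of each chord occupy its two ends. Fix $\varepsilon>0$ so small that every order that is not a proper assignment is worse than every proper one by at least $\varepsilon/(2n)$.

**Encoding the Cut.** We now separate the two probes of each chord $g$. We add $\pm\gamma(1,0,\zeta_g)$ to their triples $(x,y,z)$ if $g$ is a vertex chord, and $\pm\gamma(0,1,\zeta_g)$ if it is an edge chord. A proper assignment is described by signs $\xi_g$, where $\xi_g=1$ means that the probe with the plus sign is at the earlier end.

The terms of (5) that are linear in $\gamma$ have the form $\gamma\sum_g(\ell_g-2\zeta_g)\xi_g$, where the computable numbers $\ell_g$ depend on neither $\gamma$ nor $\zeta$. Set $\zeta_g=\ell_g/2$. Then fix $\gamma>0$ so small that all optimal orders are still proper assignments.

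For a slot strictly inside the run of $u$, the new weight perturbations of all later slots sum to $-\gamma\xi_u$, because those of later vertex chords cancel. A proper assignment thus has value

$$
\text{const}+\gamma^2\sum_{e=uv}\xi_e(\xi_v-\xi_u),
$$

where $u$ is the end of $e$ with the earlier run. Minimizing over the edge signs leaves $-\gamma^2\sum_{uv}|\xi_u-\xi_v|$. The vertex signs of an optimal order therefore define a maximum cut.

All coefficients above have polynomial encoding length, so $\varepsilon$ and $\gamma$ can be chosen with polynomial encoding length as well. ∎

*Proof of Theorem 3.* If $\mathcal G$ omits a member of each of the three families, then for some $r$ it omits all three graphs of order $r$, and Lemma 10 applies. Otherwise, $\mathcal G$ contains one entire family and all its minors. Hardness follows from Theorem 2 for combs, from Lemma 12 for subdivided stars, and from Lemmas 13 and 14 for the graphs $K_{2,r}$. ∎

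## 5 Discussion

We showed that processing times alone make the repairperson problem on a line strongly NP-hard. Release dates, deadlines, and weights are not needed. For weighted latency and any positive discount factor, dynamic programming over the explored edges covers every tractable minor-closed class, unless $\mathsf P=\mathsf{NP}$.

The classification uses vertex weights, and the reductions in Section 4 use numbers encoded in binary. We do not determine which of the hard classes admit pseudo-polynomial algorithms. For $p>1$, Theorem 2 still holds, but the dynamic program would also have to record the elapsed time. A classification for $p>1$, and one for expanding search, remain open here. Our results concern exact optimization and do not change the approximation ratios for general graphs.

## A Deferred Proofs of Section 2

*Proof of Proposition 4.* If the copies of job $j$ are consecutive and the last one completes at time $C$, their completion times sum to $w_jC-q_j(w_j-1)/2$. It therefore suffices to find an optimal schedule in which the copies of each job are consecutive.

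Choose an optimal schedule with the fewest maximal runs of copies of the same job. Suppose that job $j$ has two successive runs, with $n_1$ and $n_2$ copies. Between them, the server makes a closed trip from $x_j$ that takes time $T$ and serves $Y$ jobs.

Moving the first run behind this trip changes the objective by at most $n_1(T-Yq_j/w_j)$. Moving the second run in front of it changes the objective by at most $n_2(Yq_j/w_j-T)$. One of these numbers is non-positive. The corresponding move merges two runs and splits none, a contradiction. ∎

## B Deferred Proofs of Section 4

*Proof of Lemma 8.* Suppose a vertex $x$ has $2r^2$ neighbors $u_i$ of degree at least two. For each, choose a neighbor $u'_i\ne x$. If some vertex occurs $r$ times as $u'_i$, we obtain $K_{2,r}$. Otherwise, each vertex lies in at most $r$ of the indexed edges $u_iu'_i$. A greedy choice gives $r$ disjoint ones, and together with $x$ they form a subdivided star of order $r$. This proves the first statement.

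Let $Y$ be the set of vertices of degree at least three. Consider a path with the fewest edges between its ends. It is induced, so each of its vertices in $Y$ has a neighbor outside the path. Two of its vertices at distance at least three have no common neighbor. If the path contained $3r$ vertices of $Y$, every third of them would thus give a comb minor of order $r$.

Assume $Y\neq\emptyset$, and take a breadth-first search tree rooted in $Y$. Link every other vertex of $Y$ to its nearest proper ancestor in $Y$. The resulting tree on $Y$ has fewer than $3r$ levels. Each of its vertices has fewer than $2r^2$ children, because they are reached through distinct neighbors of degree at least two. Hence $|Y|\le(2r^2)^{3r}$. ∎

*Proof of Lemma 11.* Attach a leaf of weight $M$ to $t$ by an edge of cost $M$. Replace each weight $w_v$ by $w_v+f_v/((1+\alpha)M)$, which is non-negative for large $M$.

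We may assume that a walk serves the new leaf by exactly one round trip. Deleting this trip gives a marked walk in $G$, and every marked walk arises in this way. The new leaf has latency $\tau+M$, and the vertices of $R$ are delayed by $(1+\alpha)M$. The objective of the new instance is therefore

$$
M^2+M\Phi+\Psi+\frac{1}{(1+\alpha)M}\sum_vf_vC_v ,
$$

where $C_v$ refers to the marked walk.

In both problems, we may restrict attention to walks that repeat no vertex between consecutive events, where an event is a discovery or the mark. For these walks, $C_v\le(N+1)c(E)$. Hence $|\Psi|$ and $|\sum_vf_vC_v|$ are at most a computable number $B\ge1$ of polynomial encoding length. Moreover, $\Phi$ and $\Psi$ are multiples of $1/Q$ for a computable integer $Q$ of polynomial encoding length.

Choose $M>4BQ$, and large enough to keep the weights non-negative. Every optimal walk then minimizes $\Phi$ and, subject to this, minimizes $\Psi$. ∎
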